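\documentclass[a4paper,12pt]{article}

\usepackage[intlimits]{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{cite}

\newcommand{\pr}{\partial}
\newcommand{\dom}{\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}

\title{Uniqueness in the inverse boundary value problem for the weighted $p$-Laplace equation, without linearization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short direct proofs of the two uniqueness theorems of C\^arstea and Feizmohammadi for the weighted $p$-Laplace equation. The equation is never linearized, and no result on the linear Calder\'on problem is used. In the plane, an exact integral identity, applied to solutions whose gradients rotate rapidly, yields the Fourier transform of the logarithmic derivative of the weight. In every dimension, the Borsuk--Ulam theorem shows that the data determine the Taylor series of the weight at the boundary. Uniqueness for real-analytic weights follows, with no smallness or flatness assumption.
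\end{abstract}

\section{Introduction}

Fix an exponent $p\in(1,\infty)$, $p\neq2$, and a bounded connected open set $\dom\subset\R^n$, $n\geq2$, with smooth boundary. The boundary may have several components. Given a strictly positive weight $\gamma\in C^\infty(\bar\dom)$, we study real solutions of
\begin{equation}\label{eq}
\left\{\begin{array}{l}\nabla\cdot(\gamma|\nabla u|^{p-2}\nabla u)=0\quad\text{in }\dom,\\[5pt] u|_{\pr\dom}=f.\end{array}\right.
\end{equation}
The facts we need about the forward problem are standard.

\begin{thm}[see \cite{HKM} and \mbox{\cite[Theorem 1]{Lie}}]\label{thm-forward}
For each $f\in C^\infty(\pr\dom)$, problem \eqref{eq} has exactly one weak solution $u_f\in W^{1,p}(\dom)$. It minimizes $\int_\dom\gamma|\nabla u|^p\dd x$ among the functions with trace $f$, and it belongs to $C^{1,\beta}(\bar\dom)$ for some $\beta>0$. Moreover, $\sup_\dom|u_{f_1}-u_{f_2}|\leq\sup_{\pr\dom}|f_1-f_2|$.
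\end{thm}

\noindent With $\nu$ the outer unit normal, the Dirichlet-to-Neumann map is
\begin{equation}
\Lambda_\gamma(f)=\left.\gamma|\nabla u_f|^{p-2}\pr_\nu u_f\right|_{\pr\dom},\qquad f\in C^\infty(\pr\dom).
\end{equation}

For $p=2$, the question of whether $\Lambda_\gamma$ determines $\gamma$ is Calder\'on's problem \cite{Ca}. It was settled for analytic weights in \cite{KoVo}, and for smooth ones in \cite{SyUh} ($n\geq3$) and \cite{Na} ($n=2$). For $p\neq2$, C\^arstea and Feizmohammadi \cite{CarFe} obtained two uniqueness theorems, and our purpose is to give simpler proofs of both. The first concerns the plane.

\begin{thm}\label{thm-plane}
Suppose that $n=2$. Two strictly positive weights $\gamma,\tilde\gamma\in C^\infty(\bar\dom)$ with $\Lambda_\gamma=\Lambda_{\tilde\gamma}$ are equal.
\end{thm}

Their second theorem gives uniqueness for real-analytic weights when $n\geq3$, provided that $\pr\dom$ has a flat piece and the weights have small derivatives in a common direction. We prove it in a form that needs neither proviso.

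\begin{thm}\label{thm-analytic}
Suppose that $n\geq2$, and that $\gamma,\tilde\gamma\in C^\infty(\bar\dom)$ are strictly positive weights with $\Lambda_\gamma=\Lambda_{\tilde\gamma}$. Then $\gamma-\tilde\gamma$ vanishes to infinite order on $\pr\dom$. If both weights are real-analytic on $\bar\dom$, then they are equal.
\end{thm}

The inverse problem for \eqref{eq} was introduced by Salo and Zhong \cite{SaZh}, who recovered $\gamma|_{\pr\dom}$ by means of the oscillating solutions of Wolff \cite{Wo}. The gradient at the boundary was recovered in \cite{Br}, and results under monotonicity assumptions are in \cite{BrKaSa}, \cite{GuKaSa}. The method of \cite{CarFe} is to linearize at a solution without critical points, which in the plane is taken from \cite{AlSi}. This produces an anisotropic Calder\'on problem. One then invokes its solution in the plane \cite{Na}, or boundary determination for it \cite{LeeUh}, and finally eliminates a diffeomorphism.

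Later work also proceeds by linearization. C\^arstea, Kar and Mishra \cite{CKM} extend Theorem \ref{thm-plane} to bordered surfaces, again relying on the solution of the anisotropic linear problem. For $n\geq3$, local rigidity results are given in \cite{LinLin}, and Qiu, Xu, Zhao and Zhou \cite{QXZZ} prove uniqueness for all smooth weights. (They report that an independent preprint of Colbrook states the same result.) That theorem goes beyond Theorem \ref{thm-analytic}, and we do not reprove it. The first assertion of Theorem \ref{thm-analytic} is \cite[Proposition 2.4]{QXZZ}, where it is obtained from the full symbol of a linearized boundary map.

Our approach to Theorem \ref{thm-plane} is to take the angle $\theta$ of $\nabla u$ as the unknown. It solves a uniformly elliptic equation, so we may prescribe its boundary values freely. A single integration shows that the Cauchy data of a solution without critical points determine
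\begin{equation}\label{key}
\int e^{2i\theta}\,\pr\log\gamma\dd x,\qquad \pr=\tfrac12(\pr_1-i\pr_2).
\end{equation}
We then make $\theta$ vary rapidly. When $p\neq2$ the gradient does not turn at a uniform rate, and $e^{2i\theta}$ does not average to zero. For any $\xi\in\R^2$ we can arrange that its weak limit is $\frac{p-2}{2p}e^{i\xi\cdot x}$, so that \eqref{key} becomes a Fourier transform. Thus one energy estimate replaces the linearization, the anisotropic uniqueness theorem and the removal of the diffeomorphism.

For Theorem \ref{thm-analytic} we follow Kohn and Vogelius \cite{KoVo} in using that $\gamma-\tilde\gamma$, unless it vanishes to infinite order, has a sign near some boundary point. One wants solutions whose energy concentrates there (compare the localized potentials of \cite{Ge}). We do not have to construct them. The map $f\mapsto u_f$ is odd and continuous, so the Borsuk--Ulam theorem can take the place of a linear dimension count.

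Apart from Theorem \ref{thm-forward}, only textbook results are used. Section \ref{sec-polar} treats the equation for the angle. Theorem \ref{thm-plane} is proved in section \ref{sec-plane}, where Theorem \ref{thm-analytic} serves to replace $\dom$ by a disc. Theorem \ref{thm-analytic} is proved in section \ref{sec-analytic}, which is independent of the other two.

\section{Writing the $p$-Laplace equation in polar form}\label{sec-polar}

In this section $B\subset\R^2$ is an open disc and $\gamma=e^g$, with $g\in C^\infty(\bar B)$ real. Put $(\xi_1,\xi_2)^\perp=(-\xi_2,\xi_1)$ and
\begin{equation}
\omega(s)=(\cos s,\sin s),\qquad A(s)=I+(p-2)\,\omega(s)\otimes\omega(s).
\end{equation}
The symmetric matrix $A(s)$ has eigenvalues $1$ and $p-1$, and its mean over a period is $\frac p2I$.

It is classical that the gradient of a planar $p$-harmonic function satisfies a uniformly elliptic system (see \cite{Al}, \cite{BoIw}). We derive the version we need. For smooth functions $\rho,\theta$, write $\omega=\omega(\theta)$. Then $\operatorname{curl}\omega=\omega\cdot\nabla\theta$ and $\nabla\cdot\omega=\omega^\perp\cdot\nabla\theta$. The field $e^\rho\omega$ is locally the gradient of a solution of the weighted $p$-Laplace equation exactly when $\operatorname{curl}(e^\rho\omega)=0$ and $\nabla\cdot(e^{g+(p-1)\rho}\omega)=0$, that is, when
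\begin{equation}\label{system}
\omega^\perp\cdot\nabla\rho=\omega\cdot\nabla\theta,\qquad
(p-1)\,\omega\cdot\nabla\rho=-\omega^\perp\cdot\nabla\theta-\omega\cdot\nabla g.
\end{equation}
These are the components along $\omega^\perp$ and $\omega$ of the vector equation
\begin{equation}\label{vector}
(p-1)\nabla\rho=\big(A(\theta)\nabla\theta\big)^\perp-(\omega\cdot\nabla g)\,\omega .
\end{equation}
Taking the curl eliminates $\rho$:
\begin{equation}\label{angle}
\nabla\cdot\big(A(\theta)\nabla\theta+(\omega\cdot\nabla g)\,\omega^\perp\big)=0.
\end{equation}
Conversely, $B$ is simply connected. Hence each solution $\theta\in C^\infty(\bar B)$ of \eqref{angle} gives a function $\rho$ satisfying \eqref{vector}, and then a solution $u\in C^\infty(\bar B)$ of the weighted $p$-Laplace equation with $\nabla u=e^\rho\omega(\theta)$.

\begin{prop}\label{prop-existence}
For every $\theta_0\in C^\infty(\pr B)$, equation \eqref{angle} has a solution $\theta\in C^\infty(\bar B)$ with $\theta|_{\pr B}=\theta_0$.
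\end{prop}
\begin{proof}
For $w\in L^2(B)$, replace $A(\theta)$ and $\omega(\theta)$ in \eqref{angle} by $A(w)$ and $\omega(w)$. Let $Tw\in H^1(B)$ solve the resulting linear equation with trace $\theta_0$. The bounds on the coefficients and the ellipticity constants do not depend on $w$. So the range of $T$ is bounded in $H^1$, and therefore precompact in $L^2$. If $w_j\to w$ in $L^2$, then the coefficients converge in $L^2$, and every weak $H^1$ limit point of $Tw_j$ equals $Tw$. Thus $T$ is continuous on $L^2$, and Schauder's theorem gives a fixed point $\theta$.

By the De Giorgi--Nash theorem, $\theta$ is H\"older continuous on $\bar B$ \cite[Theorems 8.16, 8.29]{GiTru}. Then so are the coefficients, and the Schauder theory gives first $\theta\in C^{1,\beta}(\bar B)$ and then $\theta\in C^\infty(\bar B)$ \cite[Theorems 8.34, 6.14, 6.19]{GiTru}.
\end{proof}

We now choose the boundary values. Let $\psi$ be a harmonic function on $\R^2$ without critical points, and write $\nabla\psi=|\nabla\psi|\,\omega(\alpha)$ with $\alpha$ smooth. Set $\kappa=(p-2)/p$ and
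\begin{equation}
\begin{aligned}
S(x,s)&=s+\tfrac\kappa2\sin 2(s-\alpha(x)),\\
b(x,s)&=\pr_sS(x,s)=1+\kappa\cos2(s-\alpha(x)).
\end{aligned}
\end{equation}
The reason for this choice is the identity
\begin{equation}\label{b}
A(s)\nabla\psi\cdot\nabla\psi=\big(1+(p-2)\cos^2(s-\alpha)\big)|\nabla\psi|^2=\tfrac p2\,b\,|\nabla\psi|^2.
\end{equation}
Since $b\geq1-|\kappa|>0$, for each $\tau\geq1$ the condition
\begin{equation}\label{data}
S(x,\theta(x))=\tau\psi(x),\qquad x\in\pr B,
\end{equation}
prescribes unique, smooth boundary values for $\theta$.

When $g=0$ and $\psi$ is linear, imposing \eqref{data} at all points gives an exact solution of \eqref{angle}, and $u$ is a Wolff solution. Our solutions are therefore relatives of the modulated Wolff solutions of \cite{QXZZ}, \cite{CKM}. Those are built by asymptotic expansion, as backgrounds for linearization, and averages equivalent to the one below occur in the transport equations of \cite[Section 2]{QXZZ}. We need only a corrector estimate of the kind familiar from periodic homogenization.

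\begin{prop}\label{prop-average}
For each $\tau\geq1$ let $\theta_\tau\in C^\infty(\bar B)$ be any solution of \eqref{angle}, \eqref{data}. Then, for every $\chi\in C^\infty(\bar B;\C)$,
\begin{equation}
\lim_{\tau\to\infty}\int_B\chi\, e^{2i\theta_\tau}\dd x=\frac\kappa2\int_B\chi\, e^{2i\alpha}\dd x.
\end{equation}
\end{prop}
\begin{proof}
Write $\theta=\theta_\tau$. Constants will be independent of $\tau$, and $\|\cdot\|$ is the norm of $L^2(B)$. If a smooth vector field $X(x,s)$ on $\bar B\times\R$ is $2\pi$-periodic in $s$ with mean zero, then
\begin{equation}\label{meanzero}
\int_BX(x,\theta)\cdot\nabla\theta\dd x=O(1).
\end{equation}
Indeed, $Y(x,s)=\int_0^sX(x,t)\dd t$ is periodic, so $Y$ and $\nabla_x\cdot Y$ are bounded, and the integrand equals $\nabla\cdot[Y(x,\theta)]-(\nabla_x\cdot Y)(x,\theta)$.

With $A$ and $b$ evaluated at $s=\theta(x)$, let
\begin{equation}
D=b\nabla\theta-\tau\nabla\psi,\qquad v=S(x,\theta)-\tau\psi .
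\end{equation}
Then $v|_{\pr B}=0$, $|D-\nabla v|\leq C$ and $\|\nabla\theta\|\leq C(\tau+\|D\|)$. Expanding and using \eqref{b}, we find
\begin{equation}\label{square}
b^{-1}AD\cdot D=A\nabla\theta\cdot D-\tau\big(A-\tfrac p2bI\big)\nabla\psi\cdot\nabla\theta-\tfrac p2\tau\,\nabla\psi\cdot D.
\end{equation}
We integrate the three terms on the right over $B$. Testing \eqref{angle} with $v$ gives $|\int_BA\nabla\theta\cdot\nabla v\dd x|\leq C\|\nabla v\|$, so the first contributes at most $C(\|\nabla v\|+\|\nabla\theta\|)\leq C(\tau+\|D\|)$. The second contributes $O(\tau)$ by \eqref{meanzero}, because $A-\frac p2bI$ has mean zero in $s$. So does the third, because $\int_B\nabla\psi\cdot\nabla v\dd x=0$ for harmonic $\psi$. Hence $\|D\|^2\leq C(\tau+\|D\|)$, and
\begin{equation}\label{D}
\|D\|\leq C\sqrt\tau .
\end{equation}

Finally, let $F(x,s)=\chi(x)\big(e^{2is}-\frac\kappa2e^{2i\alpha(x)}\big)$, so that $Fb$ has mean zero in $s$. With $V=\nabla\psi/|\nabla\psi|^2$ we have $\tau=bV\cdot\nabla\theta-V\cdot D$. By \eqref{meanzero} and \eqref{D},
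\begin{equation}
\tau\int_BF(x,\theta)\dd x=\int_BFb\,V\cdot\nabla\theta\dd x-\int_BF\,V\cdot D\dd x=O(\sqrt\tau).
\end{equation}
Dividing by $\tau$ finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm-plane}}\label{sec-plane}

Let $n=2$ and $\Lambda_\gamma=\Lambda_{\tilde\gamma}$. As is usual in the linear problem, we first enlarge the domain. Choose a disc $B\supset\bar\dom$, extend $g=\log\gamma$ smoothly to $\bar B$, and extend $\tilde g=\log\tilde\gamma$ by setting $\tilde g=g$ outside $\dom$. By Theorem \ref{thm-analytic}, $\tilde g$ is smooth as well. We identify $\R^2$ with $\C$.

\begin{prop}\label{prop-identity}
If $\theta\in C^\infty(\bar B)$ solves \eqref{angle}, then the same equation with $\tilde g$ in place of $g$ has a solution $\tilde\theta\in C^\infty(\bar B)$ such that $\tilde\theta=\theta$ on $\pr B$ and
\begin{equation}\label{identity}
\int_Be^{2i\theta}\,\pr g\dd x=\int_Be^{2i\tilde\theta}\,\pr\tilde g\dd x.
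\end{equation}
\end{prop}
\begin{proof}
Let $u$, with $\nabla u=e^\rho\omega(\theta)$, be a solution in $B$ associated with $\theta$. Define $\tilde u$ to be $u$ outside $\dom$, and in $\dom$ to be the solution for the weight $\tilde\gamma$ with boundary data $u|_{\pr\dom}$. The fluxes of $u$ and $\tilde u$ across $\pr\dom$ agree, so $\tilde u$ is a weak solution for the weight $e^{\tilde g}$ in all of $B$. By Theorem \ref{thm-forward}, $\tilde u\in C^{1,\beta}(\bar B)$.

Away from the critical points of $\tilde u$ the equation is nondegenerate, so $\tilde u$ is smooth there by elliptic regularity. On that set we write $\nabla\tilde u=e^{\tilde\rho}\tilde\omega$, with $\tilde\omega=\omega(\tilde\theta)$. For now $\tilde\theta$ is defined only modulo $2\pi$, but $\nabla\tilde\theta$ is unambiguous. At critical points we put $\tilde\rho=-\infty$.

We claim that there are no critical points. This can be deduced from the index theory of \cite{AlSi}, as in \cite[Proposition 3.2]{CKM}. We give instead a direct proof by the level set method of \cite{Ta}. By \eqref{system}, off the critical set,
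\begin{equation}\label{jacobian}
\begin{aligned}
\nabla\tilde\rho\cdot(\nabla\tilde\theta)^\perp
&=(\tilde\omega^\perp\cdot\nabla\tilde\rho)^2+(p-1)(\tilde\omega\cdot\nabla\tilde\rho)^2+(\tilde\omega\cdot\nabla\tilde g)(\tilde\omega\cdot\nabla\tilde\rho)\\
&\geq|\nabla\tilde\rho|-C,
\end{aligned}
\end{equation}
where $C>0$ depends only on $p$ and $\tilde g$. Let $m(s)$ be the area of $\{\tilde\rho\leq s\}$. For $s<t<\min_{\pr B}\rho$, the Lipschitz function $w=\min\{(\tilde\rho-s)_+,\,t-s\}$ vanishes near the critical set and equals $t-s$ near $\pr B$. The field $(\nabla\tilde\theta)^\perp$ is divergence free and equals $(\nabla\theta)^\perp$ near $\pr B$. Since $\theta$ is single valued, it follows that
\begin{equation}
\int_B\nabla w\cdot(\nabla\tilde\theta)^\perp\dd x=(t-s)\int_{\pr B}\nu\cdot(\nabla\theta)^\perp\dd\sigma=0.
\end{equation}
Almost everywhere, $\nabla w$ equals $\nabla\tilde\rho$ on $\{s<\tilde\rho<t\}$ and zero elsewhere. We integrate \eqref{jacobian} over this set, and apply the Sobolev inequality $\|\varphi\|_{L^2}\leq\|\nabla\varphi\|_{L^1}$ to the compactly supported function $\varphi=t-s-w$. The result is
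\begin{equation}
(t-s)\sqrt{m(s)}\leq\int_B|\nabla w|\dd x\leq C\big(m(t)-m(s)\big).
\end{equation}
If $\tilde u$ had a critical point, then $m$ would be positive everywhere, by continuity of $\nabla\tilde u$. Letting $t\downarrow s$, we would get $(\sqrt m)'\geq1/(2C)$ almost everywhere on a half-line. This is impossible for a bounded nondecreasing function, and the claim follows.

We can now choose $\tilde\theta\in C^\infty(\bar B)$ with $\tilde\theta=\theta$ on the connected set $\pr B$. Also $\tilde\rho=\rho$ there, and \eqref{vector}, \eqref{angle} hold for $\tilde\rho,\tilde\theta,\tilde g$. Let $M(s)=\int_0^sA(t)\dd t$. Integrating \eqref{vector} over $B$ gives
\begin{equation}
\int_B(\omega\cdot\nabla g)\,\omega\dd x=\int_{\pr B}\Big[\big(M(\theta)\nu\big)^\perp-(p-1)\rho\,\nu\Big]\dd\sigma,
\end{equation}
and the right side is the same for the two weights. In complex notation $(\omega\cdot\nabla g)\,\omega=\bar\pr g+e^{2i\theta}\pr g$. Since $g-\tilde g$ has compact support in $B$, we have $\int_B\bar\pr(g-\tilde g)\dd x=0$, and \eqref{identity} follows.
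\end{proof}

Fix $\xi\in\R^2=\C$, and let $\psi$ be the real part of a primitive of the entire function $e^{-i\bar\xi z/2}$, $z=x_1+ix_2$. Then $\nabla\psi=e^{i\xi\bar z/2}\neq0$, so we may take $\alpha(x)=\xi\cdot x/2$. Proposition \ref{prop-existence} provides solutions $\theta_\tau$ of \eqref{angle}, \eqref{data}. The functions $\tilde\theta_\tau$ given by Proposition \ref{prop-identity} satisfy \eqref{data} too. Proposition \ref{prop-average} therefore applies to both sides of \eqref{identity}, and in the limit $\tau\to\infty$ we obtain
\begin{equation}
\frac{p-2}{2p}\int_Be^{i\xi\cdot x}\,\pr(g-\tilde g)\dd x=0.
\end{equation}
As $p\neq2$ and $\xi$ is arbitrary, $\pr(g-\tilde g)=0$. The function $g-\tilde g$ is real, so it is constant, and it vanishes outside $\dom$. Hence $\gamma=\tilde\gamma$.\qed

\section{Proof of Theorem \ref{thm-analytic}}\label{sec-analytic}

Here $n\geq2$ and $\|\cdot\|$ is the norm of $L^p(\dom)$. Let $d\in C^\infty(\bar\dom)$ be positive in $\dom$ and equal to $\operatorname{dist}(\cdot,\pr\dom)$ near $\pr\dom$. We recall Hardy's inequalities (see \cite{Ku}): for $v\in C^1(\bar\dom)$,
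\begin{align}
\|v/d\|&\leq C\|\nabla v\| &&\text{if } v|_{\pr\dom}=0,\label{hardy0}\\
\|d^{k-1}v\|&\leq C_k\big(\|d^k\nabla v\|+\|d^kv\|\big) &&\text{if } k\geq1.\label{hardyk}
\end{align}
(The second follows from $\int_\dom\nabla\cdot(d^{(k-1)p+1}|v|^p\nabla d)\dd x=0$ and H\"older's inequality.)

Suppose that $\gamma-\tilde\gamma$ does not vanish to infinite order on $\pr\dom$. Let $j\geq0$ be the lowest order of a normal derivative of $\gamma-\tilde\gamma$ that is nonzero at some point $z\in\pr\dom$, and put $k=j+1$. By Taylor's formula, after exchanging the weights if necessary, there are a ball $U$ centered at $z$ and a constant $c>0$ such that
\begin{equation}\label{sign}
\gamma-\tilde\gamma\geq c\,d^{kp}\quad\text{in }U\cap\dom.
\end{equation}
Take a smooth function $\eta\geq0$ that equals $0$ near $z$ and $1$ outside $U$. The space $\mathcal F=\{f\in C^\infty(\pr\dom):\eta f=0\}$ is infinite dimensional. For $f\in\mathcal F$, let $u=u_f$ and $\tilde u$ be the solutions for $\gamma$ and $\tilde\gamma$ with boundary data $f$. The constants below do not depend on $f$.

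\paragraph{A reverse Poincar\'e inequality.} Since $\Lambda_\gamma=\Lambda_{\tilde\gamma}$ and $\tilde u$ is a minimizer,
\begin{equation}
\int_\dom\gamma|\nabla u|^p\dd x=\int_{\pr\dom}f\Lambda_\gamma(f)\dd\sigma=\int_\dom\tilde\gamma|\nabla\tilde u|^p\dd x\leq\int_\dom\tilde\gamma|\nabla u|^p\dd x.
\end{equation}
This is the easy half of the monotonicity inequality of \cite{BrKaSa}. Together with \eqref{sign} it gives $c\int_{U\cap\dom}d^{kp}|\nabla u|^p\dd x\leq C\int_{\dom\setminus U}|\nabla u|^p\dd x$, and so
\begin{equation}\label{mono}
\|d^k\nabla u\|\leq C\|\eta^{k+1}\nabla u\|.
\end{equation}
The function $\eta^{(k+1)p}u$ vanishes on $\pr\dom$. Testing \eqref{eq} with it and using H\"older's inequality, we get the Caccioppoli estimate
\begin{equation}\label{cacc}
\|\eta^{k+1}\nabla u\|\leq C\|\eta^ku\|.
\end{equation}
By \eqref{cacc} and \eqref{hardy0} for $v=\eta^{k+1}u$, we also have $\|\eta^{k+1}u/d\|\leq C\|\eta^ku\|$. For any $\delta>0$, separating the cases $d\leq\delta\eta$ and $d>\delta\eta$ shows that $\eta^k\leq\delta\eta^{k+1}/d+(d/\delta)^k$. Therefore
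\begin{equation}
\|\eta^ku\|\leq C\delta\|\eta^ku\|+\delta^{-k}\|d^ku\|.
\end{equation}
Fixing $\delta$ small gives $\|\eta^ku\|\leq C\|d^ku\|$. Then \eqref{mono} and \eqref{cacc} give $\|d^k\nabla u\|\leq C\|d^ku\|$, and by \eqref{hardyk} we conclude that
\begin{equation}\label{reverse}
\|\nabla(d^ku_f)\|\leq C\|d^ku_f\|\qquad\text{for all }f\in\mathcal F.
\end{equation}

\paragraph{The contradiction.} By \eqref{reverse} and Rellich's theorem, the functions $d^ku_f/\|d^ku_f\|$, $f\in\mathcal F\setminus\{0\}$, lie in a compact subset $K$ of the unit sphere of $L^p(\dom)$. The open sets $\{\ell\neq0\}$, with $\ell$ a bounded linear functional on $L^p(\dom)$, cover $K$. So finitely many functionals $\ell_1,\ldots,\ell_N$ have no common zero in $K$. Consequently the map
\begin{equation}
f\mapsto\big(\ell_1(d^ku_f),\ldots,\ell_N(d^ku_f)\big)\in\R^N
\end{equation}
has no zero on the unit sphere of an $(N+1)$-dimensional subspace of $\mathcal F$. It is continuous by Theorem \ref{thm-forward}, and odd because $u_{-f}=-u_f$. But the Borsuk--Ulam theorem says that every continuous odd map from the $N$-sphere to $\R^N$ has a zero.

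Thus $\gamma-\tilde\gamma$ vanishes to infinite order on $\pr\dom$. If it is real-analytic on $\bar\dom$, then it vanishes near a boundary point, and hence on all of the connected set $\dom$.\qed

\begin{thebibliography}{99}

\bibitem{Al} G.~Alessandrini. Critical points of solutions to the $p$-Laplace equation in dimension two. \emph{Boll. Un. Mat. Ital. A (7)}, 1:239--246, 1987.

\bibitem{AlSi} G.~Alessandrini and M.~Sigalotti. Geometric properties of solutions to the anisotropic $p$-Laplace equation in dimension two. \emph{Ann. Acad. Sci. Fenn. Math.}, 26:249--266, 2001.

\bibitem{BoIw} B.~Bojarski and T.~Iwaniec. $p$-harmonic equation and quasiregular mappings. In \emph{Partial differential equations (Warsaw, 1984)}, Banach Center Publ. 19, pages 25--38. PWN, 1987.

\bibitem{Br} T.~Brander. Calder\'on problem for the $p$-Laplacian: first order derivative of conductivity on the boundary. \emph{Proc. Amer. Math. Soc.}, 144:177--189, 2016.

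\bibitem{BrKaSa} T.~Brander, M.~Kar, and M.~Salo. Enclosure method for the $p$-Laplace equation. \emph{Inverse Problems}, 31:045001, 2015.

\bibitem{Ca} A.~P. Calder\'on. On an inverse boundary value problem. In \emph{Seminar on Numerical Analysis and its Applications to Continuum Physics}, pages 65--73. Soc. Brasil. Mat., 1980.

\bibitem{CarFe} C.~I. C\^arstea and A.~Feizmohammadi. Two uniqueness results in the inverse boundary value problem for the weighted $p$-Laplace equation. arXiv:2405.04123, 2024.

\bibitem{CKM} C.~I. C\^arstea, M.~Kar, and S.~Mishra. The inverse boundary value problem for the $p$-Laplacian on bordered surfaces of arbitrary genus. arXiv:2612.26874, 2026.

\bibitem{Ge} B.~Gebauer. Localized potentials in electrical impedance tomography. \emph{Inverse Probl. Imaging}, 2:251--269, 2008.

\bibitem{GiTru} D.~Gilbarg and N.~S. Trudinger. \emph{Elliptic Partial Differential Equations of Second Order}. Springer, second edition, 1983.

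\bibitem{GuKaSa} C.-Y. Guo, M.~Kar, and M.~Salo. Inverse problems for $p$-Laplace type equations under monotonicity assumptions. arXiv:1602.02591, 2016.

\bibitem{HKM} J.~Heinonen, T.~Kilpel\"ainen, and O.~Martio. \emph{Nonlinear Potential Theory of Degenerate Elliptic Equations}. Oxford University Press, 1993.

\bibitem{KoVo} R.~Kohn and M.~Vogelius. Determining conductivity by boundary measurements. \emph{Comm. Pure Appl. Math.}, 37:289--298, 1984.

\bibitem{Ku} A.~Kufner. \emph{Weighted Sobolev Spaces}. Wiley, 1985.

\bibitem{LeeUh} J.~M. Lee and G.~Uhlmann. Determining anisotropic real-analytic conductivities by boundary measurements. \emph{Comm. Pure Appl. Math.}, 42:1097--1112, 1989.

\bibitem{Lie} G.~M. Lieberman. Boundary regularity for solutions of degenerate elliptic equations. \emph{Nonlinear Anal.}, 12:1203--1219, 1988.

\bibitem{LinLin} C.-L. Lin and Y.-H. Lin. A rigidity result for the weighted $p$-Laplace equation in higher dimensions. arXiv:2610.05866, 2026.

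\bibitem{Na} A.~I. Nachman. Global uniqueness for a two-dimensional inverse boundary value problem. \emph{Ann. of Math. (2)}, 143:71--96, 1996.

\bibitem{QXZZ} D.~Qiu, X.~Xu, Y.~Zhao, and T.~Zhou. On an inverse boundary value problem for the weighted $p$-Laplace equation. arXiv:2612.07881, 2026.

\bibitem{SaZh} M.~Salo and X.~Zhong. An inverse problem for the $p$-Laplacian: boundary determination. \emph{SIAM J. Math. Anal.}, 44:2474--2495, 2012.

\bibitem{SyUh} J.~Sylvester and G.~Uhlmann. A global uniqueness theorem for an inverse boundary value problem. \emph{Ann. of Math. (2)}, 125:153--169, 1987.

\bibitem{Ta} G.~Talenti. Elliptic equations and rearrangements. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)}, 3:697--718, 1976.

\bibitem{Wo} T.~H. Wolff. Gap series constructions for the $p$-Laplacian. \emph{J. Anal. Math.}, 102:371--394, 2007.

\end{thebibliography}

\end{document}
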